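\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Hess}{Hess}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Positive holomorphic sectional curvature]
{Positive holomorphic sectional curvature and non-K\"ahler compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct Hermitian metrics of positive holomorphic sectional curvature on two families of compact complex manifolds. The first consists of products of normal almost contact manifolds. It includes Hopf and Calabi-Eckmann manifolds of every dimension, which contain no rational curve. The second consists of the twistor spaces of all compact anti-self-dual 4-manifolds. It follows that every finitely presented group is the fundamental group of a compact Hermitian threefold of positive holomorphic sectional curvature. Thus neither Tsukamoto's theorem nor the rational connectedness conjectured by Yau in the K\"ahler case extends to Hermitian metrics.
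\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler metric of positive holomorphic sectional curvature places severe restrictions on a compact complex manifold. Y.~Tsukamoto proved in 1957 that the manifold is simply connected (cf. \cite{Tsu}). S.-T.~Yau conjectured that it is projective and rationally connected (cf. \cite[Problem 47]{Yau}). This was established by G.~Heier and B.~Wong in the projective case and by X.~Yang in general (cf. \cite{HW}, \cite{Ya2}). The curvature condition makes sense for the Chern connection of any Hermitian metric, and one may ask which of these conclusions remain true. Must the manifold be K\"ahlerian, contain a rational curve, or have finite fundamental group? It is known that its Kodaira dimension is $-\infty$ (cf. \cite{Bal}, \cite{Ya1}). It is also known that diagonal Hopf surfaces and complex homogeneous manifolds carry metrics of \emph{non-negative} curvature (cf. \cite{Ya1}, \cite{Ust}). X.~Yang and F.~Zheng introduced a stronger notion, the real bisectional curvature, in order to carry K\"ahler arguments over to Hermitian metrics (cf. \cite{YZ}). To our knowledge the three questions have remained open. We answer all of them in the negative, and we show that there is no restriction at all on the fundamental group.

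In the second section we consider the complex structures on products of normal almost contact manifolds introduced by A.~Morimoto and generalized by M.~Manjar\'{\i}n (cf. \cite{Mor}, \cite{Man}). We use the description given in \cite{Man}. Such a manifold is determined by a transversely holomorphic foliation and a $(1,0)$-form $\chi$ dual to a holomorphic vector field, and the Euler classes measure the failure of $\chi$ to be closed. In that paper the Euler classes obstruct K\"ahler metrics, and $\chi$ is perturbed in order to change the complex structure. Here the Euler classes are a source of positivity, and we perturb $\chi$ in order to change the metric. They make the curvature of the natural metric positive in all directions but that of the vector field. We gain this last direction by adding to $\chi$ a small form which rotates along the flow. We obtain Hopf manifolds and Calabi-Eckmann manifolds (cf. \cite{CE}) on which the holomorphic sectional curvatures of the Chern and Levi-Civita connections, as well as the real bisectional curvature, are all positive.

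In the third section we apply the same perturbation to twistor spaces. When the base is made very large, a twistor space approaches that of $\R^4$. The latter is foliated by flat complex planes, and the variation of their complex structure plays the role of the Euler class. There is now a projective line of flat directions at each point, and no flow is available. We produce the required oscillation by mapping the base to a real torus. We prove that the twistor space of every compact anti-self-dual 4-manifold has a Hermitian metric of positive holomorphic sectional curvature. By a theorem of C.~H.~Taubes (cf. \cite{Tau}) every finitely presented group then occurs in complex dimension three, which is the smallest dimension possible. For this second family we obtain positivity only for the holomorphic sectional curvature of the Chern connection.

Two ingredients are borrowed from Riemannian geometry. Correcting the remaining flat directions of a non-negatively curved metric by a conformal factor is a known device (see for instance \cite{Bet}). The rapidly rotating forms of the third section are modelled on the twists of J.~Nash (cf. \cite{Nash}).

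Manifolds are assumed to be connected, and all tensors to be smooth.

\section{Products of normal almost contact manifolds}

\subsection{Curvature of Hermitian metrics}

Let $h$ be a Hermitian metric. Let $\xi,\eta$ be vectors of type $(1,0)$, extended with constant coefficients in a holomorphic chart. We abbreviate the Chern curvature $R(\xi,\bar\xi,\eta,\bar\eta)$ to $R(\xi,\eta)$. Recall that
\begin{equation}\label{eq:R}
R(\xi,\eta)=-\partial_\xi\partial_{\bar\xi}h(\eta,\bar\eta)+\|\partial_\xi h(\eta,\bar{\cdot}\,)\|^2,
\end{equation}
where $\|\cdot\|$ is the norm induced by $h$ on 1-forms. The torsion defines a $(1,0)$-form $t_\xi$ by
$$t_\xi(\eta)=\partial_\xi h(\eta,\bar\xi)-\partial_\eta h(\xi,\bar\xi).$$

\begin{defn}
We set $H(\xi)=R(\xi,\xi)$. We denote by $K(\xi)$ the product of $|\xi|^4$ and the Riemannian sectional curvature of the real plane determined by $\xi$. We say that $h$ has
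\begin{enumerate}[\bf (i)]
\item \emph{positive holomorphic sectional curvature} if $H(\xi)>0$ for all $\xi\neq0$;
\item \emph{positive Riemannian holomorphic sectional curvature} if $K(\xi)>0$ for all $\xi\ne0$;
\item \emph{positive real bisectional curvature} if $\sum_{i,j}R(\xi_i,\xi_j)>0$ for every finite family of vectors at a point, not all zero.
\end{enumerate}
\end{defn}

The sum in \textbf{(iii)} depends only on the tensor $\sum\xi_i\otimes\bar\xi_i$, so this agrees with the definition in \cite{YZ}. With our conventions the Fubini-Study metric $\partial\bar\partial\log|z|^2$ has $H(\xi)=2|\xi|^4$. The next two statements are classical (for the second one cf. \cite{KW}).

\begin{lem}\label{lem:K}
One has $K(\xi)=H(\xi)-\frac12\|t_\xi\|^2$.
\end{lem}

\begin{proof}
Assume $|\xi|=1$. After a quadratic change of coordinates we have $\partial_\xi h(\xi,\bar\cdot\,)=0$ at the given point. The complex line through this point with direction $\xi$ then has Gauss curvature $H(\xi)$ there. For the Levi-Civita connection Koszul's formula gives $\nabla_\xi\xi=0$ and $\langle\nabla_\xi\bar\xi,\eta\rangle=\frac12t_\xi(\eta)$. Thus $\nabla_\xi\bar\xi$ is a real vector, normal to the line, of squared length $\frac12\|t_\xi\|^2$. The Gauss equation reads $H(\xi)=K(\xi)+|\nabla_\xi\bar\xi|^2$.
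\end{proof}

\begin{prop}\label{prop:oneform}
A compact complex manifold with a non-zero holomorphic $1$-form $\chi$ has no Hermitian metric of positive holomorphic sectional curvature.
\end{prop}

\begin{proof}
Let $\xi$ be a unit vector which maximizes $|\chi(\xi)|$, and consider the line of the previous proof. On this line the function $\log|\chi(\xi)|^2-\log h(\xi,\bar\xi)$ has a local maximum at the given point. Applying $\partial_\xi\partial_{\bar\xi}$ we get $H(\xi)\le0$.
\end{proof}

Both constructions of the paper end with the following lemma. We write $O(k)$ for a term of order at least $k$ in the pair $(b,\eps)$.

\begin{lem}\label{lem:pert}
Let $\mathcal L$ and $\mathcal N$ be Hermitian vector bundles over a compact manifold. Let $Q(\xi,\eps)$ be a smooth real function of $\xi\in\mathcal L\oplus\mathcal N$ and of a small real number $\eps$, homogeneous of degree $4$ in $\xi$. Assume that:
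\begin{enumerate}[\bf (a)]
\item $Q(\xi,0)>0$ for $\xi\notin\mathcal L$;
\item for every unit vector $v\in\mathcal L$ and for $b\in\mathcal N$, the function $Q(v+b,\eps)$ is the sum of a positive definite quadratic form in $(b,\eps)$ and of a term $O(3)$.
\end{enumerate}
Then $Q(\xi,\eps)>0$ for all $\xi\neq0$, provided that $\eps\neq0$ is small enough.
\end{lem}

\begin{proof}
By \textbf{(b)}, Taylor's formula and compactness, there is $\delta>0$ such that $Q(v+b,\eps)>0$ for $|v|=1$, $|b|<\delta$ and $0<|\eps|<\delta$. The remaining directions form a compact set disjoint from $\mathcal L$. There we conclude by \textbf{(a)} and continuity.
\end{proof}

\subsection{The Euler class and the curvature}

Recall that a \emph{normal almost contact structure} (or \emph{nacs}) on an odd-dimensional manifold $\mathrm M$ consists of a CR-structure of maximal dimension and a transverse vector field $T$ whose flow preserves it. The flow is transversely holomorphic. The \emph{characteristic form} $\omega$ vanishes on the CR-distribution and satisfies $\omega(T)=1$. The form $d\omega$ is basic of type $(1,1)$, and its basic cohomology class is the \emph{Euler class} (cf. \cite[\S2.2]{Man}).

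Let $\mathrm M_1$ and $\mathrm M_2$ be compact manifolds with a nacs. We endow $\mathrm X=\mathrm M_1\times\mathrm M_2$ with the complex structure of \cite[\S2.3, case A]{Man} for the parameter $\tau=i$. It is characterized by two properties: the transverse holomorphic coordinates $z^a$ of both factors are holomorphic, and
$$\chi=i\omega_1-\omega_2$$
is of type $(1,0)$. The vector field $v=-\frac12(iT_1+T_2)$ is holomorphic and $\chi(v)=1$. If both CR-structures are Levi-flat, the Euler classes vanish and $\chi$ is holomorphic. In that case proposition \ref{prop:oneform} rules out positive curvature.

From now on we consider the opposite case. We say that a nacs is \emph{Sasakian} if $d\omega=i\sum g_{a\bar b}\,dz^a\wedge d\bar z^b$, where $g$ is a transverse K\"ahler metric. We regard the circle as a Sasakian manifold. Assume that both factors are Sasakian, with transverse metrics $g_1$ and $g_2$. Complete the $z^a$ to a holomorphic chart $(w,z)$ with $v=\partial/\partial w$. Then $\chi=dw+\sum A_a\,dz^a$, and $d\chi=i\,d\omega_1-d\omega_2$ means that the $A_a$ do not depend on $w$, that $\partial\chi=0$, and that
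\begin{equation}\label{eq:F}
\partial_{\bar b}A_a=F_{a\bar b},\qquad\text{where } F=g_1+ig_2.
\end{equation}

Fix constants $r,s>0$ and set $G=g_1+rg_2$. Every $(1,0)$-form $\theta$ with $\theta(v)=1$ defines a Hermitian metric $G+s|\theta|^2$. Locally $\theta=dw+B$, where $B=\sum B_a\,dz^a$.

\begin{lem}\label{lem:curv}
Choose coordinates $z^a$ which are normal for $g_1$ and $g_2$ at a given point. Let $\xi,\eta$ be vectors at this point, with transverse components $b,b'$, and put $u=\theta(\xi)$, $u'=\theta(\eta)$. For the metric $h=G+s|\theta|^2$ we have
\begin{align*}
R(\xi,\eta)&=R^G(b,b')+s^2|u'|^2\|\partial_{\bar\xi}B\|^2-s|\partial_{\bar\xi}B(b')|^2-2s\RE\big(\bar u'\,\partial_\xi\partial_{\bar\xi}B(b')\big),\\
t_\xi(\eta)&=s\Big(\bar u\,\partial\theta(\xi,\eta)+u'\,\overline{\partial_{\bar\xi}B(b)}-u\,\overline{\partial_{\bar\eta}B(b)}\Big).
\end{align*}
\end{lem}

\begin{proof}
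The first derivatives of $G$ vanish at the point. Therefore
\begin{align*}
\partial_\xi h(\eta,\bar\cdot\,)&=s\,\partial_\xi B(b')\,\bar\theta+s\,u'\,\overline{\partial_{\bar\xi}B},\\
\partial_\xi\partial_{\bar\xi}h(\eta,\bar\eta)&=-R^G(b,b')+s|\partial_\xi B(b')|^2+s|\partial_{\bar\xi}B(b')|^2+2s\RE\big(\bar u'\,\partial_\xi\partial_{\bar\xi}B(b')\big).
\end{align*}
The form $\theta$ is orthogonal to the $dz^a$ and $\|\theta\|^2=1/s$. The first formula now follows from \eqref{eq:R}. The second follows from the first line above.
\end{proof}

We write $b=b_1+b_2$ according to the two factors, and we measure $b_j$ with $g_j$. We denote by $H_j$ the holomorphic sectional curvature of $g_j$. By \eqref{eq:F},
$$\|F(\cdot,\bar b)\|^2=|b_1|^2+r^{-1}|b_2|^2=:[b]^2,\qquad |F(b,\bar b)|^2=|b_1|^4+|b_2|^4.$$

\begin{cor}\label{cor:unpert}
The metric $h_0=G+s|\chi|^2$ satisfies
\begin{align*}
R(\xi,\eta)&=R^G(b,b')-s|F(b',\bar b)|^2+s^2|u'|^2[b]^2,\\
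K(\xi)&=H_1(b_1)+rH_2(b_2)-\tfrac32s\big(|b_1|^4+|b_2|^4\big)+\tfrac12s^2|u|^2[b]^2.
\end{align*}
\end{cor}

\begin{proof}
Here $\partial_{\bar\xi}B=F(\cdot,\bar b)$, $\partial_\xi\partial_{\bar\xi}B=0$ and $\partial\theta=0$. Hence $\|t_\xi\|^2=s|F(b,\bar b)|^2+s^2|u|^2[b]^2$, and we apply lemmas \ref{lem:curv} and \ref{lem:K}.
\end{proof}

The last term of each formula is the contribution of the Euler classes that we will use. Note that lemma \ref{lem:curv} gives $H(v)=0$ whenever $\theta$ is invariant by the flow of $v$. We must therefore break this symmetry.

\subsection{Metrics of positive curvature}

\begin{thm}\label{thm:nacs}
Let $\mathrm M_1$ and $\mathrm M_2$ be compact Sasakian manifolds, with $\dim\mathrm M_1\geq3$. Assume that $T_1$ generates a free action of $\R/2\pi\Z$, that $H_1(b_1)>\frac32|b_1|^4$ for $b_1\neq0$, and that $H_2(b_2)>0$ for $b_2\ne0$. Then $\mathrm X=\mathrm M_1\times\mathrm M_2$ has a Hermitian metric whose holomorphic sectional curvature, Riemannian holomorphic sectional curvature and real bisectional curvature are all positive.
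\end{thm}

\begin{proof}
Choose $c>3/2$ and $r>0$ such that $H_1(b_1)\geq c|b_1|^4$ and $rH_2(b_2)\geq c|b_2|^4$. Then choose $s$ with $1<s<2c/3$. By corollary \ref{cor:unpert} the metric $h_0$ has $K(\xi)>0$ for all $\xi\notin\C v$.

We begin by defining the perturbation. Let $p\geq1$ be the complex dimension of $\mathrm M_1/S^1$. Consider the $(1,0)$-forms $\alpha_k=\sum\alpha_{k,a}\,dz^a$ on $\mathrm M_1$ which satisfy $L_{T_1}\alpha_k=ik\,\alpha_k$. They are the sections of a complex vector bundle of rank $p$ over $\mathrm M_1/S^1$, so a generic one vanishes on finitely many orbits. Hence we can choose $\alpha_1$ and $\alpha_2$ without common zeros. Put $\alpha=\alpha_1+\alpha_2$ and $D=-\frac i2L_{T_1}$. Then
$$D\alpha_k=\tfrac k2\alpha_k,\qquad \partial_w\alpha=D\alpha,\qquad\partial_{\bar w}\alpha=-D\alpha.$$
Define a real function on $\mathrm M_1$, using the Hermitian product given by $g_1$, by
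$$\Phi=2s\RE\langle D^2\alpha,D\alpha\rangle-2|D^2\alpha|^2.$$
Its mean value along the orbits of $T_1$ is
$$\Phi_0=\sum_{k=1,2}2\Big(\frac k2\Big)^3\Big(s-\frac k2\Big)|\alpha_k|^2,$$
which is everywhere positive because $s>1$. As $\Phi-\Phi_0$ has mean zero on each orbit, there is a smooth real function $f$ on $\mathrm M_1$ with $\frac s4T_1^2f=\Phi-\Phi_0$. We set
$$h_\eps=e^{\eps^2f}\big(G+s|\chi+\eps\alpha|^2\big).$$

We now expand $K(\xi)$ for $\xi=v+b$, where $b\in\ker\chi$. Introduce the 1-form $y=g_1(\cdot,\bar b_1)-\eps D\alpha$ on the first factor. In lemma \ref{lem:curv}, applied to $\theta=\chi+\eps\alpha$, we have $u=1+O(2)$ and
\begin{align*}
\partial_{\bar\xi}B&=y+ig_2(\cdot,\bar b_2)+O(2),\\
\partial_\xi\partial_{\bar\xi}B(b)&=-\eps D^2\alpha(b_1)+O(3),\\
t_\xi&=-s\big(y-ig_2(\cdot,\bar b_2)\big)+O(2).
\end{align*}
The last line uses $\partial\theta(\xi,\cdot)=\eps D\alpha+O(2)$. The terms $R^G(b,b)$ and $|\partial_{\bar\xi}B(b)|^2$ are $O(4)$. The conformal factor changes $t_\xi$ by $O(2)$, and it changes $H(\xi)$ by
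$$-\eps^2s\,\partial_w\partial_{\bar w}f+O(3)=-\eps^2\tfrac s4T_1^2f+O(3).$$
By lemma \ref{lem:K} we obtain
$$K(\xi)=\tfrac12s^2\big(|y|^2+r^{-1}|b_2|^2\big)+2s\eps\RE D^2\alpha(b_1)-\eps^2\tfrac s4T_1^2f+O(3).$$
Since $D^2\alpha(b_1)=\langle D^2\alpha,\,y+\eps D\alpha\rangle$, completing the square gives
$$K(\xi)=\tfrac12\big|sy+2\eps D^2\alpha\big|^2+\frac{s^2}{2r}|b_2|^2+\eps^2\Phi_0+O(3).$$
The quadratic part is positive definite in $(b,\eps)$. Lemma \ref{lem:pert}, with $\mathcal L=\C v$ and $\mathcal N=\ker\chi$, shows that $K>0$ for small $\eps\neq0$. Then $H>0$ by lemma \ref{lem:K}.

It remains to study $\mathcal B=\sum R(\xi_i,\xi_j)$. Let $g$ be a K\"ahler metric with $H(b)\geq c|b|^4$, and let $\beta_i$ be tangent vectors at a point. Average this inequality over $b=\sum\zeta_i\beta_i$, where the $\zeta_i$ are independent standard complex Gaussians. As in \cite{Roy} we get
$$\sum_{i,j}R^g(\beta_i,\beta_j)\geq\frac c2\Big(\big(\sum_i|\beta_i|^2\big)^2+\sum_{i,j}|g(\beta_i,\bar\beta_j)|^2\Big)\geq c\sum_{i,j}|g(\beta_i,\bar\beta_j)|^2.$$
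Now let $\beta_i$ be the transverse component of $\xi_i$. In the sum $\sum|F(\beta_j,\bar\beta_i)|^2$ the products of $g_1$ with $g_2$ cancel on exchanging $i$ and $j$. As $c>s$, corollary \ref{cor:unpert} shows that $\mathcal B>0$ for $h_0$, unless all the $\xi_i$ are multiples of $v$.

By compactness it is therefore enough to prove that $\mathcal B>0$ for $h_\eps$ when $\eps\ne0$ is small and the tensor $\sum\xi_i\otimes\bar\xi_i$ is close to $v\otimes\bar v$. Such a tensor can be written as $\xi\otimes\bar\xi+\sum\eta_j\otimes\bar\eta_j$, with $\xi$ close to $v$, $\eta_j\in\ker\chi$ and $\rho=\sum|\eta_j|^2$ small. Then
$$\mathcal B=H(\xi)+\sum_j\big(R(\xi,\eta_j)+R(\eta_j,\xi)\big)+\sum_{j,k}R(\eta_j,\eta_k).$$
For $\eps=0$ and $\xi=v$ the middle sum equals $s^2\sum[\eta_j]^2$. By continuity it is bounded below by a fixed positive multiple of $\rho$. The last sum is bounded in absolute value by a multiple of $\rho^2$, and $H(\xi)>0$. Hence $\mathcal B>0$.
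\end{proof}

\begin{cor}\label{cor:spheres}
The conclusion of theorem \ref{thm:nacs} holds for the Hopf manifolds $(\C^{n}\setminus\{0\})/(z\sim\lambda z)$, where $n\geq2$ and $\lambda>1$. It also holds for the Calabi-Eckmann manifolds $S^{2p+1}\times S^{2q+1}$ of modulus $i$, where $p,q\geq1$. These manifolds are not K\"ahlerian and contain no rational curve.
\end{cor}

\begin{proof}
For the standard nacs on $S^{2p+1}$ the flow has period $2\pi$ and the transverse metric is the Fubini-Study metric, so $H_1(b_1)=2|b_1|^4$. We take for $\mathrm M_2$ a circle of length $\log\lambda$ or a second sphere. The form $d\omega_1$ is exact, semipositive and non-zero, so $\mathrm X$ is not K\"ahlerian. Let $\varphi:\pp^1\to\mathrm X$ be holomorphic. The forms $\varphi^*d\omega_j$ are exact and semipositive, so they vanish and $\varphi$ is tangent to $v$. Then $\varphi^*\chi$ is a holomorphic 1-form on $\pp^1$. It vanishes too, and $\varphi$ is constant.
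\end{proof}

The three curvature conditions are open, so they hold on all small deformations of these manifolds. Among them are Hopf manifolds without non-constant meromorphic functions. Note also that the lifted metric on $\C^n\setminus\{0\}$ is complete and has uniformly positive curvature, although the manifold is not compact.

\begin{exam}
On a Hopf surface the construction is explicit. We have $\chi=\partial\log|z|^2$, and the form $\alpha=(z_1dz_2-z_2dz_1)/|z|^2$ has no zeros and satisfies $D\alpha=\alpha$. We can use it alone, with $f=0$. Since $g_1=|\alpha|^2$, the metric is
$$h_\eps=|\alpha|^2+s\,|\chi+\eps\alpha|^2,\qquad 1<s<4/3.$$
Its lift to $\C^2\setminus\{0\}$ is invariant under the transitive action of $\R^+\times SU(2)$.
\end{exam}

\section{Twistor spaces}

\subsection{Oscillating tensors on a torus}

In theorem \ref{thm:nacs} the function $f$ had to correct a single direction at each point. We now prepare a correction which works for all directions at once. Let $\T^N=\R^N/2\pi\Z^N$. For $e\in\C^N$ we write $\partial_e=\sum e_j\,\partial/\partial x_j$, and we extend Hessians to $\C^N$ by complex bilinearity.

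\begin{lem}\label{lem:hess}
There exist real functions $\Psi$, $\phi$ and $f$ on $\T^N$ such that the quadratic form $\phi\Hess\Psi-\Hess f$ is positive definite at every point.
\end{lem}

\begin{proof}
For a large number $\kappa$ set
$$\Psi=\sum_j\kappa^{3j}\cos x_j,\qquad \phi=-\sum_j\kappa^{j}\cos x_j,$$
$$f=-\frac18\sum_j\kappa^{4j}\cos2x_j-\sum_{i<j}\kappa^{3i+j}\cos x_i\cos x_j.$$
Then $\phi\Hess\Psi=\sum_{i,j}\kappa^{i+3j}\cos x_i\cos x_j\,dx_j^2$. In terms of $y_j=\kappa^{2j}dx_j$, the form $\phi\Hess\Psi-\Hess f$ equals
$$\frac12\sum_jy_j^2+\sum_{i<j}\Big(\big(\kappa^{i-j}-\kappa^{3(i-j)}\big)\cos x_i\cos x_j\,y_j^2+2\kappa^{i-j}\sin x_i\sin x_j\,y_iy_j\Big).$$
The coefficients of the second sum tend uniformly to zero as $\kappa\to\infty$.
\end{proof}

\begin{prop}\label{prop:pattern}
Let $\mathcal F$ be a Hermitian line bundle over a compact manifold $\mathrm Z$. There exist a linear map $\gamma:\C^N\to\mathcal F_z$ and a Hermitian form $a$ on $\C^N$, both depending smoothly on $(z,x)\in\mathrm Z\times\T^N$, such that
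$$P(e):=|\partial_e\gamma(e)|^2-\partial_e\partial_{\bar e}\,a(e,\bar e)>0$$
for all $(z,x)$ and all $e\neq0$. The derivatives are taken in $x$.
\end{prop}

\begin{proof}
By homogeneity we assume $|e|=1$. Take $\Psi,\phi,f$ as in lemma \ref{lem:hess}. Put $\ell=\partial_e\Psi$ and $a_0(e,\bar e)=f|e|^2-C|\ell|^2$, where $C$ is a constant. At the pairs $(x,e)$ where $\ell=0$ we have
$$-\partial_e\partial_{\bar e}\,a_0(e,\bar e)=-\Hess f(e,\bar e)+C|\Hess\Psi(e,\bar e)|^2+C|\Hess\Psi(e,e)|^2.$$
By the lemma there is $\delta>0$ such that $-\Hess f(e,\bar e)\geq\delta-|\phi|\,|\Hess\Psi(e,\bar e)|$. Hence the expression above is positive if $C$ is large. Fix such a $C$. By compactness there is $C'>0$ such that
\begin{equation}\label{eq:a0}
C'|\ell|^4-\partial_e\partial_{\bar e}\,a_0(e,\bar e)>0\qquad\text{for all }(x,e).
\end{equation}

Choose finitely many sections $\nu_1,\nu_2,\dots$ of $\mathcal F$ with $\sum|\nu_j|^2\geq C'$ on $\mathrm Z$. For $\vartheta\in\R$ set
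$$n(z,\vartheta)=\sum_j\frac{e^{ij\vartheta}}{ij}\,\nu_j(z),$$
and denote derivatives in $\vartheta$ by primes. The mean value of $|n'|^2$ over a period is $\sum|\nu_j|^2$. So there is a smooth real function $\Pi(z,\vartheta)$, periodic in $\vartheta$, with $\Pi''=|n'|^2-\sum|\nu_j|^2$. For $\Lambda>0$ we define
$$\gamma(e)=\Lambda^{-1}\,n(z,\Lambda\Psi)\,\ell,\qquad a(e,\bar e)=a_0(e,\bar e)+\Lambda^{-2}\,\Pi(z,\Lambda\Psi)\,|\ell|^2.$$
Up to errors which tend uniformly to zero as $\Lambda\to\infty$, we have $\partial_e\gamma(e)=n'\ell^2$ and $\partial_e\partial_{\bar e}(a-a_0)(e,\bar e)=\Pi''|\ell|^4$. Therefore $P(e)$ converges uniformly to
$$\sum_j|\nu_j|^2\,|\ell|^4-\partial_e\partial_{\bar e}\,a_0(e,\bar e),$$
which is positive by \eqref{eq:a0}. It is enough to take $\Lambda$ large.
\end{proof}

\subsection{The twistor space of $\R^4$}

Let $(\mathrm M,g)$ be an oriented Riemannian 4-manifold. Recall that its \emph{twistor space} $\mathrm Z$ is the $S^2$-bundle over $\mathrm M$ whose fibre $\mathrm Z_m$ consists of the orthogonal complex structures on $T_m\mathrm M$ inducing the orientation. It has a natural almost complex structure, which is integrable if and only if $g$ is anti-self-dual (cf. \cite{AHS}). The Levi-Civita connection gives a splitting
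$$T^{1,0}\mathrm Z=\mathcal H\oplus\mathcal F$$
into horizontal vectors and vectors tangent to the fibres, and we write $\xi=v+b$ accordingly. The metric $g$ induces a Hermitian metric on $\mathcal H$. On $\mathcal F$ we use the Fubini-Study metric.

For a Euclidean space $V$ of dimension 4 we have $\mathrm Z=V\times S^2$. The leaves $V\times\{J\}$ are flat complex planes with holomorphic tangent bundle $\mathcal H$. Along each leaf $\mathcal H$ and $\mathcal F$ are canonically trivial.

\begin{lem}\label{lem:flat}
On the twistor space of $V$, let $\gamma:\mathcal H\to\mathcal F$ be a complex linear bundle map and let $a$ be a Hermitian form on $\mathcal H$. Consider the metrics
$$h_\eps(\xi,\bar\xi)=|v|^2+|b|^2+2\eps\RE\langle\gamma(v),b\rangle+\eps^2a(v,\bar v).$$
\begin{enumerate}[\bf (a)]
\item For $\eps=0$ one has $H(v+b)=2|b|^2(|v|^2+|b|^2)$.
\item For $|v|=1$ one has
$$H(v+b)=2|b|^2-2\eps\RE\langle\partial_v\partial_{\bar v}\gamma(v),b\rangle+\eps^2\big(|\partial_v\gamma(v)|^2-\partial_v\partial_{\bar v}\,a(v,\bar v)\big)+O(3).$$
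\end{enumerate}
Here $v$ is extended as a constant vector along the leaf.
\end{lem}

\begin{proof}
We can assume that the point is $(0,J)$. Choose unitary coordinates $z_1,z_2$ on $(V,J)$. Near this point $\mathrm Z$ has holomorphic coordinates
$$\zeta,\qquad y_1=z_1+\zeta\bar z_2,\qquad y_2=z_2-\zeta\bar z_1,$$
where $\zeta$ is an affine coordinate on $S^2$ vanishing at $J$. Put $B=(-\bar z_2,\bar z_1)$. The horizontal part of a vector is recorded by the $\C^2$-valued form $\theta=dy+B\,d\zeta$, and
$$h_0=\frac{|\theta|^2}{1+|\zeta|^2}+\frac{|d\zeta|^2}{(1+|\zeta|^2)^2}.$$
We have $(1+|\zeta|^2)z=(y_1-\zeta\bar y_2,\,y_2+\zeta\bar y_1)$. Therefore, up to terms of order three in $(y,\zeta)$,
$$B=(-\bar y_2,\bar y_1)-\bar\zeta\,(y_1,y_2).$$

Let $\xi=(v,b)$ and $\eta=(v',b')$ have constant coefficients in the chart $(y,\zeta)$. At the origin
$$\partial_\xi B=0,\qquad\partial_{\bar\xi}B=(-\bar v_2,\bar v_1),\qquad\partial_\xi\partial_{\bar\xi}B=-\bar b\,v.$$
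As $(-\bar v_2,\bar v_1)$ is orthogonal to $v$, we get $\partial_\xi h_0(\xi,\bar\cdot\,)=0$ for every $\xi$. Moreover
$$\partial_\xi\partial_{\bar\xi}h_0(\xi,\bar\xi)=-|b|^2|v|^2+|b|^2|\partial_{\bar\xi}B|^2+2\RE\langle b\,\partial_\xi\partial_{\bar\xi}B,v\rangle-2|b|^4,$$
which equals $-2|b|^2(|v|^2+|b|^2)$. This proves \textbf{(a)}, by \eqref{eq:R}.

Write $h_\eps=h_0+\eps h_1+\eps^2h_2$, and trivialize $\mathcal F$ by the unit vector in the direction of $\partial/\partial\zeta$. Then
$$h_1(\xi,\bar\eta)=\frac{\gamma(v+bB)\,\bar b'+b\,\overline{\gamma(v'+b'B)}}{1+|\zeta|^2},\qquad h_2(\xi,\bar\xi)=a\big(v+bB,\overline{v+bB}\big).$$
When $b=0$ the derivatives $\partial_\xi$ and $\partial_{\bar\xi}$ are taken along the leaf $\zeta=0$, on which $y=z$. So at the origin
\begin{align*}
\partial_\xi h_\eps(\xi,\bar\eta)&=\eps\,\partial_v\gamma(v)\,\bar b'+O(2),\\
\eps\,\partial_\xi\partial_{\bar\xi}h_1(\xi,\bar\xi)&=2\eps\RE\big(\bar b\,\partial_v\partial_{\bar v}\gamma(v)\big)+O(3),\\
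\eps^2\,\partial_\xi\partial_{\bar\xi}h_2(\xi,\bar\xi)&=\eps^2\,\partial_v\partial_{\bar v}\,a(v,\bar v)+O(3).
\end{align*}
Inserting these expressions in \eqref{eq:R} we obtain \textbf{(b)}.
\end{proof}

\subsection{Arbitrary fundamental groups}

\begin{thm}\label{thm:twistor}
The twistor space $\mathrm Z$ of every compact anti-self-dual 4-manifold $(\mathrm M,g)$ has a Hermitian metric of positive holomorphic sectional curvature.
\end{thm}

\begin{proof}
Choose an immersion $\iota:\mathrm M\to\R^N$. Let $\gamma_{z,x}$ and $a_{z,x}$ be given by proposition \ref{prop:pattern} for the line bundle $\mathcal F$ over $\mathrm Z$. A vector $v\in\mathcal H_z$, where $z\in\mathrm Z_m$, is identified with a vector of $T_m\mathrm M\otimes\C$. We write $e=d\iota_m(v)\in\C^N$, and we note that $e\neq0$ if $v\neq0$. We will choose three parameters $\sigma$, $\eps$ and $L$, in this order.

We first construct a compact family of flat models. Given $m\in\mathrm M$ and $x\in\T^N$, consider the twistor space $T_m\mathrm M\times\mathrm Z_m$ of the Euclidean space $T_m\mathrm M$. We define a metric on it by the following formula at the point $(w,z)$:
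\begin{equation}\label{eq:model}
|v|^2+|b|^2+2\eps\RE\langle\gamma_{z,x'}(e),b\rangle+\eps^2a_{z,x'}(e,\bar e),\qquad x'=x+\sigma\,d\iota_m(w).
\end{equation}
Let $Q(v+b,\eps)$ be its curvature $H(v+b)$ at the point $(0,z)$. This is a smooth function on the bundle $\mathcal H\oplus\mathcal F$ over the compact manifold $\mathrm Z\times\T^N$. Along a leaf, $\partial_v$ acts on functions of $x'$ as $\sigma\partial_e$. By lemma \ref{lem:flat} we have $Q(\xi,0)>0$ for $\xi\notin\mathcal H$, and for $|v|=1$
$$Q(v+b,\eps)=2|b|^2-2\eps\sigma^2\RE\langle\partial_e\partial_{\bar e}\gamma(e),b\rangle+\eps^2\sigma^2P(e)+O(3).$$
The quadratic part is positive definite as soon as $\sigma^2|\partial_e\partial_{\bar e}\gamma(e)|^2<2P(e)$. As $P>0$, by compactness we can fix $\sigma>0$ so that this holds for all $(z,x)$ and all unit vectors $v$. By lemma \ref{lem:pert} we can then fix $\eps>0$ so that every form \eqref{eq:model} is positive definite and has positive holomorphic sectional curvature at all points of $\{0\}\times\mathrm Z_m$.

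We now return to $\mathrm Z$. For $L>0$ define a Hermitian metric at $z\in\mathrm Z_m$ by
$$h^L(\xi,\bar\xi)=L^2|v|^2+|b|^2+2\eps\RE\langle\gamma_{z,x'}(Le),b\rangle+\eps^2a_{z,x'}(Le,L\bar e),\qquad x'=\sigma L\,\iota(m),$$
where $x'$ is taken modulo $2\pi\Z^N$. We claim that $h^L$ has positive holomorphic sectional curvature for large $L$.

If not, there are a sequence $L_k\to\infty$, points $m_k\in\mathrm M$ and unit vectors $\xi_k$ for $h^{L_k}$, based at points of $\mathrm Z_{m_k}$, with $H(\xi_k)\leq0$. Passing to a subsequence we can assume that $m_k\to m$ and that $\sigma L_k\,\iota(m_k)\to x$ in $\T^N$. Identify $T_{m_k}\mathrm M$ with $T_m\mathrm M$ by parallel transport along the short geodesic joining the two points. Parametrize a neighbourhood of $m_k$ by $w\mapsto\exp_{m_k}(w/L_k)$, for $|w|<1$, and trivialize $\mathrm Z$ over it by radial parallel transport. This identifies a neighbourhood of $\mathrm Z_{m_k}$ with the fixed manifold $\{|w|<1\}\times\mathrm Z_m$.

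In these charts the following limits hold in the $\mathcal C^\infty$ topology:
\begin{enumerate}[\bf (i)]
\item The metrics $L_k^2g$ tend to the Euclidean metric, and their connection forms tend to zero. Hence the complex structure of $\mathrm Z$ and the splitting $\mathcal H\oplus\mathcal F$ tend to those of the twistor space of $T_m\mathrm M$.
\item The maps $\sigma L_k\,\iota$, with values in $\T^N$, tend to $w\mapsto x+\sigma\,d\iota_m(w)$, and the forms $L_k\,d\iota$ tend to $d\iota_m$.
\item The maps from $\{|w|<1\}\times\mathrm Z_m$ to $\mathrm Z$ given by the charts tend to the projection $(w,z)\mapsto z$.
\end{enumerate}
Therefore $h^{L_k}$ tends to the model \eqref{eq:model} associated to $(m,x)$. The Chern curvature at a point depends continuously on the 2-jets of the complex structure and of the metric. A subsequence of $(\xi_k)$ thus converges to a unit vector of the model, based at a point of $\{0\}\times\mathrm Z_m$, with $H\leq0$. This contradicts the choice of $\sigma$ and $\eps$.
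\end{proof}

\begin{cor}\label{cor:groups}
Let $\Gamma$ be a finitely presented group and let $n\geq3$. There is a compact Hermitian manifold of complex dimension $n$ with positive holomorphic sectional curvature whose fundamental group is $\Gamma$.
\end{cor}

\begin{proof}
There is a compact oriented 4-manifold with fundamental group $\Gamma$. Taubes' theorem (cf. \cite{Tau}) states that the connected sum of any compact oriented 4-manifold with sufficiently many copies of $\overline{\C\pp}{}^2$ has an anti-self-dual metric. The corresponding twistor space $\mathrm Z$ is an $S^2$-bundle over this connected sum, so $\pi_1(\mathrm Z)=\Gamma$. We apply theorem \ref{thm:twistor} and take the product metric on $\mathrm Z\times\pp^{n-3}$.
\end{proof}

The bound $n\geq3$ is sharp. A compact Hermitian surface of positive holomorphic sectional curvature has Kodaira dimension $-\infty$ (cf. \cite{Ya1}). By the Enriques-Kodaira classification it is either birationally ruled or has first Betti number one. In neither case can its fundamental group be free of rank two.

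\end{document}
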